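\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\Over}{\mathbin{/}}
\newcommand{\Under}{\mathbin{\backslash}}
\newcommand{\Shuffle}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}
\newcommand{\Top}{{\Uparrow}}
\newcommand{\Bot}{{\Downarrow}}
\newcommand{\Leq}{\preccurlyeq}

\title{A short proof of the product formulas for the fundamental\\
and homogeneous bases of Hopf algebras of free operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giraudo used the easterly wind order on forests to define a fundamental basis and a
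homogeneous basis of the natural Hopf algebra of a free nonsymmetric operad. He proved that
a product of two fundamental elements is a sum over an interval, and that the homogeneous
basis is multiplicative. We give a short self-contained proof of both formulas, for an
arbitrary signature. It rests on a single lemma, which exhibits a leaf at the first place
where a comparison between two forests fails. The same lemma gives the lattice property, the
covering relation, and the EL-shellability of the order, as well as an explicit formula for
its M\"obius function.
\end{abstract}

\section{Introduction}
The Hopf algebras of permutations~\cite{MR95}, of binary trees~\cite{LR02}, and of
noncommutative symmetric functions~\cite{GKL95} have a feature in common. Each has three
bases which are related through a partial order $\Leq$ by
\begin{equation} \label{equ:bases}
    \E_f = \sum_{f \Leq g} \F_g
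    \quad \text{and} \quad
    \HH_f = \sum_{g \Leq f} \F_g,
\end{equation}
and whose products are governed by two operations $\Over$ and $\Under$:
\begin{equation} \label{equ:products}
    \E_{f_1} \E_{f_2} = \E_{f_1 \Over f_2},
    \qquad
    \F_{f_1} \F_{f_2} = \sum_{f_1 \Over f_2 \,\Leq\, f \,\Leq\, f_1 \Under f_2} \F_f,
    \qquad
    \HH_{f_1} \HH_{f_2} = \HH_{f_1 \Under f_2}.
\end{equation}
The main result of Giraudo's paper~\cite[Section~5.3]{Gir25} adds to this list the natural
Hopf algebra of every free nonsymmetric operad. Its bases are indexed by forests, and $\Leq$
is the \emph{easterly wind order}. The first formula of~\eqref{equ:products} is then the
definition of the product, and the other two are the theorem. For signatures without
elements of arity zero, the order and the bases first appeared in~\cite{Gir23}.

The only proof we know is that of~\cite{Gir25}. It uses four lemmas and a proposition
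(Section~4.3 there) to show, by comparing edges case by case, that restrictions and both
operations preserve the order, that a forest lies between the two recombinations of its
restrictions, and that shuffles are intervals. The step concerning $\Under$ needs the fact
that extreme leaves persist as one goes up in the order. That fact is derived from the
identification of the order with the closure of a rewrite rule, which takes a further series
of lemmas (Section~2.2 there).

Our contribution is a proof that avoids these steps. We encode a forest by recording where
each node is attached, giving \emph{the same value $0$ to all roots}. The order is still
compared letter by letter, and restrictions now act letter by letter too. This leaves only
one implication to be proved, and it follows from Lemma~\ref{lem:leaf}: where the inequality
$f \Leq g$ first fails, $g$ has skipped a leaf. The forest $f_1 \Under f_2$ is defined so as
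to skip no extreme leaf of $f_1$. We need no rewrite rule, no monotonicity of $\Over$ or
$\Under$, and no description of the edges of $f_1 \Under f_2$.

Several ingredients are borrowed. Our code is a modification of Giraudo's connection word,
and such encodings go back to Huang and Tamari~\cite{HT72}. Looking at the first disagreement
between two objects is a familiar device for Tamari-like orders (see for
instance~\cite{BFP11}). The statement of Proposition~\ref{prop:galois} and the formal
deduction of~\eqref{equ:products} from it are in~\cite{Gir25}. Galois connections of this
kind are a standard tool for Hopf algebras~\cite{AS05,San20}.

The paper is organized as follows. Section~\ref{sec:orders} introduces codes and proves
Lemma~\ref{lem:leaf}. Section~\ref{sec:hopf} proves the product formulas, in
Theorem~\ref{thm:main}. These two sections contain the whole proof and rely on no outside
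result. Section~\ref{sec:lattices}, which is not needed for it, obtains from the same lemma
the lattice and shellability theorems of~\cite{Gir25} and computes the M\"obius function.
Section~\ref{sec:conclusion} lists some open questions.

\paragraph{General notations and conventions}
We write $[n]$ for $\{1, \dots, n\}$. For a statement $P$, the symbol $\mathbf{1}[P]$ is $1$
if $P$ holds and $0$ otherwise. Inequalities between words of the same length are meant
letter by letter. The ground field is arbitrary.

\section{Easterly wind orders and codes} \label{sec:orders}
We recall the objects and the order of~\cite{Gir25}, translate the order in terms of codes,
and prove the lemma on which everything else depends.

\subsection{Forests and codes}

\subsubsection{Terms and forests}
Fix a \emph{signature}, that is, a set $\mathcal{S}$ with an arity map
$\ar : \mathcal{S} \to \mathbb{N}$. It may be infinite and may have elements of arity $0$. In
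examples, $\mathsf{a}_r$ has arity $r$. A \emph{term} is either the leaf $\circ$ or an
expression $\mathsf{s}(t_1, \dots, t_{\ar \mathsf{s}})$, where $\mathsf{s} \in \mathcal{S}$
and the $t_j$ are terms. We view it as an ordered tree, and \emph{node} always means internal
node. A \emph{forest} is a finite, possibly empty, sequence of terms different from $\circ$,
called its \emph{trees}. Its \emph{roots} are the roots of its trees, and its \emph{size} is
its number of nodes.

The preorder traversal visits the nodes and leaves of a forest in the order in which they are
written. We number the nodes $1, \dots, n$ in this order. Their decorations form the
\emph{decoration word}. Only finitely many forests have a given decoration word.

\subsubsection{Slots and codes}
A \emph{slot} is a pair $(p, a)$, where $p$ is a node and $a \in [\ar p]$. It stands for the
position of the $a$-th child of $p$, and we identify each leaf with the slot it occupies. The
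set of slots depends only on the decoration word. We order it totally by
\begin{equation}
    (p, a) < (q, b)
    \quad \text{if} \quad
    p < q, \ \text{ or } \ p = q \text{ and } a > b,
\end{equation}
and we adjoin a least element $0$. The \emph{code} of a forest $f$ is the word $c_f$ such
that $c_f(i)$ is the slot at which the node $i$ is attached, or $0$ if $i$ is a root. A forest
is determined by its decoration word and its code. For instance,
\begin{equation} \label{equ:example}
    f = \bigl(\mathsf{a}_3(\circ, \mathsf{a}_1(\circ), \circ),\
    \mathsf{a}_2(\circ, \circ)\bigr)
    \quad \text{has code} \quad
    0, (1, 2), 0.
\end{equation}

\subsection{The order}

\subsubsection{Comparing codes}
In~\cite{Gir25}, a node of a term attached at $(p, a)$ receives the number
$p + 1 - 2^{a - \ar p}$, and the root receives a number depending only on its decoration. Two
terms satisfy $t \Leq t'$ if they have the same decoration word and the number of each node
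in $t$ is at most its number in $t'$. Since $p + 1 - 2^{a - \ar p}$ lies in $[p, p + 1)$ and
decreases with $a$, comparing these numbers amounts to comparing slots. So, on terms with the
same decoration word, $t \Leq t'$ means $c_t \leq c_{t'}$.

A forest $f = (t_1, \dots, t_m)$ of size $n$ is represented in~\cite{Gir25} by the
\emph{leaning forest} $\hat{f} := n(t_1, \dots, t_m, \circ, \dots, \circ)$, a term with an
additional root of arity $n$. The \emph{easterly wind order} on forests is defined by
$f \Leq g$ if $\hat{f} \Leq \hat{g}$.

\begin{lemma} \label{lem:code}
Two forests satisfy $f \Leq g$ if and only if they have the same decoration word and
$c_f \leq c_g$.
\end{lemma}
\begin{proof}
Assume that the decoration words agree. The node $i$ of $f$ is the node $i + 1$ of $\hat{f}$.
It is attached there at $(p + 1, a)$ if $c_f(i) = (p, a)$, and at $(1, r)$ if $i$ is the
$r$-th root of $f$. Hence $\hat{f} \Leq \hat{g}$ is the conjunction of $c_f \leq c_g$ and of
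the following condition: a root common to $f$ and $g$ is preceded by no more roots in $g$
than in $f$. This condition is redundant, because $c_f \leq c_g$ forces every root of $g$ to
be a root of~$f$.
\end{proof}

From now on, we use this description of $\Leq$ without further mention.

\subsubsection{The skipped leaf}

\begin{lemma} \label{lem:leaf}
Let $f$ and $g$ be forests with the same decoration word such that $f \not\Leq g$, and let
$i$ be the least node with $c_f(i) > c_g(i)$. Then the slot $c_f(i)$ is a leaf of $g$, and it
is visited in $g$ between the nodes $i - 1$ and $i$.
\end{lemma}
\begin{proof}
Write $c_f(i) = (p, a)$, so that $p < i$. In $f$, each node $j$ with $p < j < i$ lies in one
of the first $a - 1$ subterms of $p$, and therefore $c_f(j) > (p, a)$. By minimality of $i$,
we also have $c_g(j) > (p, a)$. This says that, in $g$, either $j$ is attached at some
$(p, b)$ with $b < a$, or its parent is one of $p + 1, \dots, j - 1$. By induction on $j$,
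all these nodes lie in the first $a - 1$ subterms of $p$ in $g$ too. Thus $g$ visits the
nodes $1, \dots, i - 1$ before the $a$-th subterm of $p$.

On the other hand, every node $j$ in the first $a$ subterms of $p$ in $g$ satisfies
$c_g(j) \geq (p, a)$. Since $c_g(i) < (p, a)$, the node $i$ is not in these subterms, and
since $i > p$, it is visited after them. So the $a$-th subterm of $p$ in $g$ is visited
between the consecutive nodes $i - 1$ and $i$, and it must be a leaf.
\end{proof}

\section{Natural Hopf algebras of free operads} \label{sec:hopf}
We relate the over and under operations to the restrictions of a forest, and then read off
the product formulas. Throughout this section, $f_1$ and $f_2$ are forests of respective
sizes $k$ and $n - k$.

\subsection{Operations on forests}

\subsubsection{Over and under operations}
The forest $f_1 \Over f_2$ is the concatenation of $f_1$ and $f_2$. A leaf of $f_1$ is
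\emph{extreme} if it is visited after all the nodes of $f_1$. The forest $f_1 \Under f_2$ is
obtained by grafting the first tree of $f_2$ on the first extreme leaf of $f_1$, the second
tree on the second extreme leaf, and so on. If the extreme leaves run out, the remaining
trees are appended as new trees. (In the leaning forests of~\cite{Gir25}, these remaining
trees fill leaves of the additional root.) For instance,
\begin{equation}
    \bigl(\mathsf{a}_2(\circ, \circ)\bigr) \Under
    \bigl(\mathsf{a}_0, \mathsf{a}_0, \mathsf{a}_0\bigr)
    = \bigl(\mathsf{a}_2(\mathsf{a}_0, \mathsf{a}_0), \mathsf{a}_0\bigr).
\end{equation}
By construction,
\begin{equation} \label{equ:no_skip}
    \text{an extreme leaf of $f_1$ which remains a leaf in $f_1 \Under f_2$ is visited after
    all nodes.}
\end{equation}

\subsubsection{Restrictions}
Let $f$ be a forest of size $n$. Its \emph{top restriction} $\Top f$ is the forest formed by
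the nodes $1, \dots, k$, the vacated slots becoming leaves. Its \emph{bottom restriction}
$\Bot f$ is the forest formed by the nodes $k + 1, \dots, n$, those which lose their parent
becoming roots. We number the nodes of $\Bot f$ and of $f_2$ from $k + 1$ to $n$, which does
not affect any comparison.

Set $x^\flat := 0$ if $x$ is $0$ or a slot of one of the nodes $1, \dots, k$, and
$x^\flat := x$ otherwise. Then
\begin{equation} \label{equ:restrictions}
    c_{\Top f}(i) = c_f(i) \ \text{ for } i \leq k,
    \qquad
    c_{\Bot f}(i) = c_f(i)^\flat \ \text{ for } i > k.
\end{equation}
Both $f_1 \Over f_2$ and $f_1 \Under f_2$ visit the nodes of $f_1$ first and those of $f_2$
afterwards, each in their own order. So both have top restriction $f_1$ and bottom
restriction $f_2$.

\begin{proposition} \label{prop:galois}
For any forest $f$ of size $n$,
\begin{enumerate}
    \item[(i)] $f_1 \Over f_2 \Leq f$ if and only if $f_1 \Leq \Top f$ and
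    $f_2 \Leq \Bot f$;
    \item[(ii)] $f \Leq f_1 \Under f_2$ if and only if $\Top f \Leq f_1$ and
    $\Bot f \Leq f_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each of the four conditions forces the decoration word of $f$ to be that of $f_1 \Over f_2$,
so we assume this. The map $x \mapsto x^\flat$ sends an initial segment to $0$ and fixes
everything else. It is therefore order-preserving, and by~\eqref{equ:restrictions} so are
$\Top$ and $\Bot$. This gives both direct implications. The converse in~(i) holds because the
code of $f_1 \Over f_2$ is $c_{f_1}$ followed by $c_{f_2}$, and $x^\flat \leq x$.

For the converse in~(ii), let $g := f_1 \Under f_2$, so that $\Top f \Leq \Top g$ and
$\Bot f \Leq \Bot g$. Suppose that $f \not\Leq g$, and let $i$ be the least node such that
$s := c_f(i) > c_g(i)$. The inequality on top restrictions gives $i > k$. The one on bottom
restrictions gives $s^\flat \leq c_g(i)^\flat < s$, so $s$ is a slot of a node of $f_1$. By
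Lemma~\ref{lem:leaf}, $s$ is a leaf of $g$ visited after the node $i - 1 \geq k$ and before
the node $i$. This contradicts~\eqref{equ:no_skip}.
\end{proof}

\subsection{Fundamental and homogeneous bases}
The natural Hopf algebra of the free operad on $\mathcal{S}$ has a basis $(\E_f)$ indexed by
forests, with product $\E_{f_1} \E_{f_2} = \E_{f_1 \Over f_2}$. Its coproduct plays no role
here. For each decoration word, the relations~\eqref{equ:bases} form finite unitriangular
systems. They define the \emph{fundamental basis} $(\F_f)$ and the \emph{homogeneous basis}
$(\HH_f)$. Equivalently, $\F_f = \sum_{f \Leq g} \mu(f, g)\, \E_g$, where $\mu$ is the
M\"obius function of $\Leq$.

The \emph{shifted shuffle} $f_1 \Shuffle f_2$ is the set of forests $f$ of size $n$ such that
$\Top f = f_1$ and $\Bot f = f_2$.

\begin{theorem}[Giraudo] \label{thm:main}
For any signature and any forests $f_1$ and $f_2$,
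\begin{equation}
    \F_{f_1} \F_{f_2}
    = \sum_{f \in f_1 \Shuffle f_2} \F_f
    = \sum_{f_1 \Over f_2 \,\Leq\, f \,\Leq\, f_1 \Under f_2} \F_f
    \qquad \text{and} \qquad
    \HH_{f_1} \HH_{f_2} = \HH_{f_1 \Under f_2}.
\end{equation}
\end{theorem}
\begin{proof}
Define a bilinear product by $\F_{f_1} * \F_{f_2} := \sum_{f \in f_1 \Shuffle f_2} \F_f$. For
finite sets $A$ and $B$ of forests of respective sizes $k$ and $n - k$,
\begin{equation}
    \Bigl(\sum_{g \in A} \F_g\Bigr) * \Bigl(\sum_{g \in B} \F_g\Bigr)
    = \sum_{\Top f \in A,\ \Bot f \in B} \F_f.
\end{equation}
Take for $A$ and $B$ the sets of forests above $f_1$ and above $f_2$.
Proposition~\ref{prop:galois}(i) gives $\E_{f_1} * \E_{f_2} = \E_{f_1 \Over f_2}$, so $*$ is
the product of the Hopf algebra. Taking instead the forests below $f_1$ and below $f_2$,
Proposition~\ref{prop:galois}(ii) gives $\HH_{f_1} \HH_{f_2} = \HH_{f_1 \Under f_2}$.
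Finally, (i) and (ii) together say that $f_1 \Over f_2 \Leq f \Leq f_1 \Under f_2$ if and
only if $\Top f = f_1$ and $\Bot f = f_2$.
\end{proof}

\section{Lattice properties} \label{sec:lattices}
The proof of the product formulas is complete. We now show that Lemma~\ref{lem:leaf} also
determines the structure of the posets. We work with forests and return to terms at the end.

\subsection{Joins}
Let $s$ be a leaf of a forest visited between the nodes $i - 1$ and $i$. To \emph{move $i$ to
$s$} is to detach the subterm rooted at $i$ and graft it on $s$. This subterm passes over
leaves only, so the numbering of the nodes is unchanged. The code changes only at position
$i$, where it becomes~$s$.

\begin{theorem} \label{thm:lattice}
The forests with a given decoration word form a lattice. The code of the join of $f$ and $g$
is the letterwise maximum of $c_f$ and $c_g$.
\end{theorem}
\begin{proof}
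Start with $h := g$. As long as $f \not\Leq h$, Lemma~\ref{lem:leaf} lets us move in $h$ some
node $i$ with $c_h(i) < c_f(i)$ to the leaf $c_f(i)$. Each step raises one letter of $c_h$ to
the corresponding letter of $c_f$. The process therefore ends at a forest whose code is the
letterwise maximum, and this forest is the join. The forest in which every node is a root is
a least element, and a finite join-semilattice with a least element is a lattice.
\end{proof}

\subsection{Coverings, shellability, and M\"obius function}
In the preorder traversal, what follows a leaf $(p, a)$, if anything, occupies the slot
$(p, a + 1)$, or occupies a slot of a proper ancestor of $p$, or is a root. Hence the leaves
$s_1, \dots, s_r$ visited in this order between the nodes $i - 1$ and $i$ of $f$ satisfy
\begin{equation} \label{equ:gap}
    s_1 > \dots > s_r > c_f(i).
\end{equation}
If $r \geq 1$, we call $i$ \emph{movable}, and we denote by $f^i$ the forest obtained by
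moving $i$ to $s_r$. By~\eqref{equ:gap}, $f \prec f^i$. For a set $D$ of movable nodes, let
$f^D$ be the join of $f$ and of the $f^i$, $i \in D$. By Theorem~\ref{thm:lattice}, its code
differs from $c_f$ exactly at the positions in $D$.

\begin{lemma} \label{lem:step}
If $f \prec g$ and $i$ is the first position where $c_f$ and $c_g$ differ, then $i$ is
movable in $f$ and $f^i \Leq g$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:leaf} with $f$ and $g$ exchanged, $c_g(i)$ is one of the leaves
$s_1, \dots, s_r$ in~\eqref{equ:gap}. So $r \geq 1$ and $c_g(i) \geq s_r$.
\end{proof}

A labeling of the covering pairs of a poset by a totally ordered set is an
\emph{EL-labeling} if each interval has exactly one maximal chain with strictly increasing
labels, and this chain is lexicographically smaller than the others. The labeling below is
Giraudo's. The arguments follow the pattern of Bj\"orner and Wachs for the Tamari
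lattice~\cite{BW97} and, for~(iii), of Rota's crosscut theorem~\cite{Rot64}.

\begin{theorem} \label{thm:shelling}
In the easterly wind order on forests, the following properties hold.
\begin{enumerate}
    \item[(i)] The forests covering $f$ are the $f^i$, where $i$ is movable.
    \item[(ii)] Labeling the pair $(f, f^i)$ by $(i, c_f(i))$, with labels ordered
    lexicographically, gives an EL-labeling. Each interval has at most one maximal chain with
    weakly decreasing labels.
    \item[(iii)] We have $\F_f = \sum_D (-1)^{\# D}\, \E_{f^D}$, where $D$ runs over all sets
    of movable nodes of $f$. Thus $\mu(f, f^D) = (-1)^{\# D}$, and $\mu(f, g) = 0$ for all
    other $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:step}, any forest covering $f$ is some $f^i$. Conversely, if
$f \prec g \Leq f^i$, then $c_f$ and $c_g$ differ only at $i$, and the same lemma gives
$g = f^i$. This proves~(i).

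A saturated chain from $f$ to $g$ is thus determined by the sequence of nodes it moves, and
each step moves a node where the current code differs from $c_g$. Two consecutive labels
increase strictly if the second node is at least the first, and decrease strictly otherwise.
So an increasing chain must always move the first node where the current code differs from
$c_g$, and a weakly decreasing chain must always move the last one. There is therefore at
most one chain of each kind. By Lemma~\ref{lem:step}, the first rule does produce a chain
from $f$ to $g$. It is increasing, and any other chain departs from it by moving a greater
node. This proves~(ii).

Finally, for $f \Leq g$, the coefficient of $\F_g$ in $\sum_D (-1)^{\# D}\, \E_{f^D}$ is
\begin{equation}
    \sum_D (-1)^{\# D}\, \mathbf{1}[f^D \Leq g]
    = \prod_{i \text{ movable}} \bigl(1 - \mathbf{1}[f^i \Leq g]\bigr)
    = \mathbf{1}[g = f],
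\end{equation}
by Lemma~\ref{lem:step}, and no other $\F_g$ occurs. As the $f^D$ are distinct, this
proves~(iii).
\end{proof}

For instance, the movable nodes of the forest $f$ in~\eqref{equ:example} are $2$ and $3$.
Writing codes in place of forests,
\begin{equation}
    \F_f = \E_{0, (1, 2), 0} - \E_{0, (1, 1), 0} - \E_{0, (1, 2), (1, 3)}
    + \E_{0, (1, 1), (1, 3)}.
\end{equation}

\subsection{Posets on terms}
A term other than $\circ$ is a forest with a single tree, and by Lemma~\ref{lem:code} the
orders on terms and on forests agree on it. Any forest above such a term also has a single
root. Hence the terms above a given term form an interval of a lattice of
Theorem~\ref{thm:lattice}, and so a lattice with the same join. Theorem~\ref{thm:shelling}
applies to this interval, on which $t \mapsto t^i$ is the rewrite rule of~\cite{Gir25}. We
recover in this way the theorems of that paper on the covering relation, the EL-shellability,
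and the lattice structure of the easterly wind posets of terms.

\section{Conclusion and open questions} \label{sec:conclusion}
The product formulas of~\cite{Gir25} and the main structural properties of the underlying
order all follow from Lemma~\ref{lem:leaf}, once the roots are given a common value. We
mention two questions.

Giraudo asks for an explicit M\"obius function for his $\mathcal{X}$-tilted posets, in which
the non-leaf children of the nodes of a set $\mathcal{X}$ are pushed to the left.
Theorem~\ref{thm:shelling} answers this for $\mathcal{X} = \emptyset$ and for leaning
forests, the case that governs the change of basis. We have not treated general sets
$\mathcal{X}$. Can one handle them by giving a common value to all the slots of each node
of~$\mathcal{X}$?

He also asks for the coproduct and the antipode on the $\F$-basis.
Theorem~\ref{thm:shelling}(iii) turns both into explicit signed sums. It remains to find
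cancellation-free expressions.

\end{document}
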